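# Optimal Threshold of the Finite Rate QLDPC-GKP Coding Scheme

Claude

*Autonomous unpublished manuscript*

## Abstract

Raveendran et al. concatenated square Gottesman-Kitaev-Preskill (GKP) qubits with quantum low-density parity-check (QLDPC) codes. Their simulations gave displacement-noise thresholds of $\sigma=0.547$ at rate $2/17$ and $\sigma=0.557$ at rate $1/25$. They asked what the best threshold with GKP analog information is, and how much degeneracy contributes to it.

We determine the optimal threshold at every rate $R\ge0.115$. It equals the analog hashing threshold, which lies between $0.576$ and $0.578$ at rate $2/17$. Below it, QLDPC codes with linear distance and linear-time decoding fail with exponentially small probability. Above it, every outer stabilizer code, degenerate or not, has exponentially small fidelity.

At low rates we show that degenerate outer codes do surpass the analog hashing threshold. We also show that QLDPC codes on square GKP qudits surpass the Holevo-Werner rate $\log_2(1/e\sigma^2)$ for $8^{-1/4}<\sigma\le1/\sqrt e$. In particular, GKP codes have a threshold strictly above $1/\sqrt e$.

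## 1 Introduction

Measuring the stabilizers of a GKP qubit [2] produces real numbers that indicate how reliable the qubit is. An outer decoder can use this analog information to tolerate more noise [3]. Raveendran et al. [1] supplied it to a min-sum decoder for two lifted product QLDPC families, LP04 and LP118, and observed thresholds above the CSS Hamming bound. They left open the optimal threshold of the scheme and the role of degeneracy.

Later work has improved the achievable side. Subramanian, Zheng and Jiang [6] computed the analog hashing rate $R_d(\sigma)$ of a square GKP qudit of dimension $d$ and attained it with polar codes. They showed that it converges, as $d\to\infty$, to the Holevo-Werner rate $\log_2(1/e\sigma^2)$ [4, 5]. Mittal et al. [7] showed that QLDPC codes approach the hashing rate of Pauli channels. Numerical thresholds of GKP codes are indistinguishable from $1/\sqrt e$ [6, 8]. The inputs that have been shown to pass this value are not GKP codes [9, 10], and they give positive capacity up to $1/\sqrt2$ [9].

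These results do not identify the optimal threshold of the scheme, because degenerate codes can beat hashing [11]. The quantum capacity of the displacement channel has been determined at low noise [12], far from the operating points of [1]. The closest converse results concern stabilizer codes on Pauli channels. They include a regularized capacity formula with sufficient conditions for hashing to be optimal [13], low-noise results for depolarizing noise [14], and a strong converse at the regularized rate [15].

Our results use the noise model of [1] and are as follows.

1. **Optimal threshold.** For $\sigma\le0.578$, the best rate of square GKP qubits with any outer stabilizer code is exactly $R_2(\sigma)$. QLDPC codes approach it, and an exponential strong converse holds. This determines the optimal threshold at all rates $R\ge0.115$ (Theorem 3).

2. **A bound at every noise level.** Theorem 2 gives a single-letter upper bound on the rate of every outer stabilizer code. It implies that no such code reaches the LP118 operating point without analog information.

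3. **Degeneracy.** At rates $0<R\le0.017$, degenerate outer codes strictly surpass the analog hashing threshold (Theorem 4).

4. **Beyond the Holevo-Werner rate.** With square GKP qudits, QLDPC codes strictly surpass the Holevo-Werner threshold at every rate below $\log_2(\sqrt8/e)\approx0.057$. Qutrits already give a positive rate at $\sigma=1/\sqrt e$ (Theorem 5).

| Rate | CSS Hamming bound | Simulated in [1] | Optimal threshold $\sigma^*$ for GKP qubits |
|---|---|---|---|
| $2/17$ (LP118) | $0.524$ | $0.547$ | exact value, in $(0.576,\,0.578)$ |
| $1/25$ (LP04) | $0.545$ | $0.557$ | $0.596<\sigma^*\le0.625$ |

The QLDPC construction is a routine adaptation of known methods. The new results are Theorems 2–5. Our converse relies on a recent Bhattacharyya entropy inequality for classical linear codes [16], which continues the use of erasure comparisons in [17].

Section 2 sets up the scheme. Section 3 gives the construction and the converse bound, and Section 4 derives the thresholds. Section 5 lists open problems. Appendix A proves the closed-form estimates behind our numbers. We use no simulations.

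## 2 General Concatenated-GKP Scheme

### 2.1 GKP Code and Noise Model

Let $d$ be prime and $a=\sqrt{2\pi/d}$. In the square GKP qudit, a shift by $a$ along either quadrature is a logical Pauli operator, and a shift by $da$ is a stabilizer. Each quadrature of each mode suffers an independent Gaussian shift $x$ with mean zero and variance $\sigma^2$. GKP states and syndrome measurements are ideal.

### 2.2 GKP Analog Information

Inner error correction reveals $s=x \bmod a\in[-a/2,a/2)$ and leaves the error $u=(x-s)/a \bmod d$. The analog hashing rate is [6]
$$R_d(\sigma)=\log_2 d-2H(u\mid s).$$

For $d=2$, the map $X\mapsto(X+u,s)$ is a binary memoryless symmetric (BMS) channel $W_\sigma$. Equivalently, its output is $X\sqrt\pi+x \bmod 2\sqrt\pi$.

Any BMS channel is a binary symmetric channel whose bias $b=1-2\Pr[u=1\mid s]$ is random and known to the receiver. With $h$ the binary entropy, its capacity, Bhattacharyya parameter and mean squared bias are
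$$C=1-\mathbb E\,h\!\left(\tfrac{1-b}2\right),\qquad Z=\mathbb E\sqrt{1-b^2},\qquad \eta=\mathbb E\,b^2 .$$
Thus $R_2=2C-1$.

A receiver can simulate a larger $\sigma$ by adding noise. Hence $C$ and $\eta$ are nonincreasing in $\sigma$, and $Z$ is nondecreasing. Since $R_2$ is real-analytic and nonconstant, it is strictly decreasing. For $0\le R<1$ we define the **analog hashing threshold** $\sigma_h(R)$ by $R_2(\sigma_h(R))=R$.

### 2.3 GKP Concatenation Framework

An outer $[\![n,k]\!]_d$ stabilizer code is an isotropic subspace $S\subseteq\mathbb F_d^{2n}$ of dimension $n-k$. Its symplectic dual $N$ has dimension $n+k$. The error $\mathbf u\in\mathbb F_d^{2n}$ and the analog syndrome $\mathbf s$ consist of $2n$ independent pairs $(u_i,s_i)$.

The decoder observes $O=(\mathbf s,\mathbf u+N)$ and must find the class $M=\mathbf u+S$. Its best success probability is
$$P_{\rm succ}=\mathbb E\max_m\Pr[M=m\mid O].$$

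No recovery operation has entanglement fidelity above $P_{\rm succ}$. Indeed, the noisy state is a mixture of states with definite $O$. Given $O$, the logical channel is a Pauli channel with probabilities $\Pr[M=m\mid O]$. The fidelities of a fixed recovery against all logical Pauli errors sum to one.

The **optimal threshold** $\sigma^*(R)$ is the supremum of $\sigma$ for which some sequence of qubit stabilizer codes, of growing length and rate at least $R$, has $P_{\rm succ}\to1$. This definition places no restriction on check weight, degeneracy or decoding time.

## 3 Quantum LDPC Codes and Syndrome-based Decoding

### 3.1 QLDPC Construction

For a fixed $[\![m,j]\!]_d$ stabilizer code $S$, put
$$I(S)=j\log_2d-H(M\mid O).$$
This quantity is continuous in $\sigma$. It equals $R_d(\sigma)$ for a single qudit with no checks.

We use two known facts.

- Over every finite field there are QLDPC families with linear distance and rate arbitrarily close to one [19].
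- Over $\mathbb F_2$, such families exist with a linear-time decoder that corrects all errors up to a constant fraction of the length [20].

**Theorem 1.** *Let $0<R<I(S)/m$ at noise level $\sigma$. There is a family of outer stabilizer codes with rate at least $R$ qubits per mode, bounded check weight and qudit degree, and linear distance. Its failure probability is $2^{-\Omega(n)}$ at all noise levels up to $\sigma$. For $d=2$, decoding takes linear time.*

*Proof.* We combine hashing [18] with Forney's concatenation. See [7] for a related QLDPC construction.

Fix a small $\delta>0$. Choose a QLDPC family of length $L$ and rate at least $1-\delta$ that corrects $\alpha L$ errors, where $\alpha>0$.

Write $H=H(M\mid O)$ and take $B$ copies of $S$. Their syndromes determine a list of at most $2^{B(H+\delta)}$ conditionally typical logical errors. The list contains the true error with probability tending to one as $B\to\infty$.

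On the $Bj$ logical qudits, impose a uniformly random stabilizer with $g=\lceil B(H+2\delta)/\log_2d\rceil$ generators. Two distinct errors have the same syndrome with probability at most $d^{-g}$. So the probability that another list entry matches the true syndrome is at most $2^{-B\delta}$.

For a sufficiently large constant $B$, there is therefore a block code on $Bm$ modes that encodes $K=Bj-g$ qudits and fails with probability at most $\alpha/2$.

Take $L$ such blocks. For each $i\le K$, impose one copy of the QLDPC code on the $i$-th logical qudits of all blocks. Blocks fail independently, and decoding succeeds whenever at most $\alpha L$ blocks fail. Hoeffding's inequality bounds the failure probability by $e^{-\alpha^2L/2}$.

The blocks have constant size, so check weights and degrees stay bounded, and the distance is $\Omega(L)$. The rate is at least $(1-\delta)K\log_2d/(Bm)$, which exceeds $R$ for small $\delta$ and large $B$.

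Rounding the analog values to a sufficiently fine fixed grid changes $H$ arbitrarily little. Each block can then be decoded by a finite table, which gives linear time for $d=2$. At lower noise, the decoder simulates the missing noise. ∎

### 3.2 Comparison with Erasure Channels

From here through Section 4.2, $d=2$. Let $V\subseteq\mathbb F_2^\ell$ be a linear code, and send a uniform $X\in V$ through a BMS channel $W$. With $Y$ the output, define
$$H_W(V)=H(X\mid Y)=H(\mathbf u\mid\mathbf s,\mathbf u+V).$$

Let $V_T$ be the subcode supported on a set $T$. Define $G_V(\lambda)=\mathbb E\dim V_T$, where $T$ contains each coordinate independently with probability $\lambda$. This is $H_W(V)$ for the erasure channel $\mathrm{BEC}(\lambda)$.

Adding a coordinate to $T$ raises $\dim V_T$ by zero or one. Hence
$$0\le G_V(\lambda')-G_V(\lambda)\le\ell(\lambda'-\lambda)\qquad(\lambda\le\lambda').\tag{1}$$

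Rank-nullity gives $\dim(V^\perp)_T=|T|-\dim V+\dim V_{T^c}$. Averaging over $T$,
$$G_{V^\perp}(1-\lambda)=\ell(1-\lambda)-\dim V+G_V(\lambda).\tag{2}$$

We need three known comparisons.

**Fact 1** (Bhattacharyya entropy inequality [16]). *For every binary linear code $V$ and BMS channel $W$, we have $H_W(V)\le G_V(Z)$.*

The case of continuous outputs follows from that of finite outputs. Symmetric quantization can only increase $H_W(V)$, and the Bhattacharyya parameters of successively finer quantizations converge to $Z$.

**Fact 2.** *For every binary linear code $V$ and BMS channel $W$, we have $H_W(V)\ge G_V(1-C)$.*

*Proof.* Replace $W$ by $\mathrm{BEC}(1-C)$ one coordinate at a time. If $Y_{\sim i}$ denotes the other outputs, then
$$H(X\mid Y)=H(X\mid X_i,Y_{\sim i})+H(X_i\mid Y_i,Y_{\sim i}).$$

Write $p*x=p(1-x)+x(1-p)$. The function $y\mapsto h(p*h^{-1}(y))$ is convex [21], so $h(p*x)\le h(p)+(1-h(p))h(x)$. A bit with prior $x$, observed with crossover probability $p$, therefore has conditional entropy
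$$h(x)+h(p)-h(p*x)\ge h(p)h(x).$$

Averaging gives $H(X_i\mid Y_i,Y_{\sim i})\ge(1-C)H(X_i\mid Y_{\sim i})$. The right side is the value for $\mathrm{BEC}(1-C)$. ∎

**Fact 3** (strong data processing [22]). *If $A\to X\to Y$ is a Markov chain and $X\to Y$ is a binary symmetric channel of bias $b$, then $I(A;Y)\le b^2I(A;X)$.*

Averaging over $b$ gives $I(A;Y)\le\eta\,I(A;X)$ for any BMS channel.

### 3.3 A Bound for Every Outer Stabilizer Code

**Theorem 2.** *Suppose the $2n$ error bits and their side information are independent and described by a BMS channel $W$. For any $\varepsilon\in[0,1]$ and $\bar\eta\in[\eta,1]$, put*
$$U=2\max\bigl\{(1-\varepsilon)C+\varepsilon\bar\eta,\ \ (1-\varepsilon)Z+\varepsilon(1-\bar\eta)\bigr\}-1 .$$
*Every $[\![n,k]\!]$ stabilizer code satisfies*
$$H(M\mid O)\ge k-nU.\tag{3}$$
*If the base-2 log-likelihood ratios of $W$ are bounded in magnitude by $\Lambda$, and $k\ge(U+\delta)n$ with $\delta>0$, then*
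$$P_{\rm succ}\le2^{-\delta n/2}+e^{-\delta^2n/(64\Lambda^2)}.\tag{4}$$

Taking $\varepsilon=0$ gives $U=2C-1$ whenever $Z\le C$. The channel $W_\sigma$ has bounded likelihood ratios, because a periodized Gaussian density is continuous and positive.

*Proof.* The chain rule gives
$$H(M\mid O)=H_W(N)-H_W(S).$$
The right side is also $H(X+S\mid Y)$ for a uniform $X\in N$.

Let $W'$ be the channel that uses $W$ with probability $1-\varepsilon$ and $\mathrm{BEC}(1-\bar\eta)$ with probability $\varepsilon$, and reveals its choice. Its parameters are
$$C'=(1-\varepsilon)C+\varepsilon\bar\eta,\qquad Z'=(1-\varepsilon)Z+\varepsilon(1-\bar\eta).$$

Apply Fact 3 with $A=X+S$, conditionally on the other outputs. It shows that replacing $W$ by $W'$ in one coordinate cannot decrease the information about $X+S$. Replacing all coordinates and then using Facts 1 and 2,
$$H(M\mid O)\ge H_{W'}(N)-H_{W'}(S)\ge G_N(1-C')-G_S(Z').$$

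The symplectic dual $N$ is the ordinary dual $S^\perp$ with its two halves exchanged, so $G_N=G_{S^\perp}$. Equation (2), with $\ell=2n$ and $\dim S=n-k$, now gives
$$H(M\mid O)\ge k-n(2C'-1)+G_S(C')-G_S(Z').$$
By (1), the last difference is at least $-2n\max\{Z'-C',0\}$. This proves (3).

For (4), let $r_i=\Pr[u_i+1\mid s_i]/\Pr[u_i\mid s_i]$ and
$$\Theta_V=\sum_{v\in V}\prod_ir_i^{v_i}.$$
The posterior probability of the true class is $\Theta_S/\Theta_N$. So $F=\log_2\Theta_N-\log_2\Theta_S$ has mean $H(M\mid O)\ge\delta n$.

Changing one of the $2n$ independent pairs $(u_i,s_i)$ changes each logarithm by at most $2\Lambda$, and hence changes $F$ by at most $4\Lambda$. McDiarmid's inequality [23] gives
$$\Pr[F\le\delta n/2]\le e^{-\delta^2n/(64\Lambda^2)}.$$
If decoding succeeds and $F>\delta n/2$, the decoder has correctly guessed a class of posterior probability below $2^{-\delta n/2}$. That event has probability at most $2^{-\delta n/2}$. ∎

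## 4 Threshold Results and Discussion

Appendix A establishes the following bounds for $W_\sigma$.

**Table 1.**

| $\sigma$ | $R_2=2C-1$ | $Z$ | $\eta$ |
|---|---|---|---|
| $0.576$ | $\ge0.1208$ | | |
| $0.578$ | in $[0.1127,\,0.1143]$ | $\le0.5553$ | |
| $0.596$ | $\ge0.0406$ | | |
| $0.602$ | $\ge0.0170$ | $\ge0.5964$ | $\le0.5952$ |
| $0.625$ | $\le-0.0689$ | $\le0.6397$ | $\le0.5489$ |

### 4.1 Optimal Threshold

**Theorem 3.** *For $0<\sigma\le0.578$, the supremum of rates achievable by square GKP qubits with outer stabilizer codes is $R_2(\sigma)$. For every $0.115\le R<1$,*
$$\sigma^*(R)=\sigma_h(R).$$
*At each $\sigma<\sigma_h(R)$, the codes of Theorem 1 have rate at least $R$ and exponentially small failure probability. At each $\sigma>\sigma_h(R)$, every outer stabilizer code of rate at least $R$ has exponentially small fidelity.*

*Proof.* At $\sigma=0.578$, Table 1 gives $Z\le0.5553<0.5563\le C$. By monotonicity, $Z<C$ for all $\sigma\le0.578$. Theorem 2 with $\varepsilon=0$ then excludes every rate above $R_2(\sigma)$. Theorem 1 achieves every rate below it.

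If $R\ge0.115$, then $R>R_2(0.578)$, so $\sigma_h(R)<0.578$. Given $\sigma>\sigma_h(R)$, apply (4) at $\sigma'=\min\{\sigma,0.578\}$ with $\delta=R-R_2(\sigma')>0$. Raising the noise from $\sigma'$ to $\sigma$ cannot increase $P_{\rm succ}$. ∎

Since $0.1143<2/17<0.1208$, we obtain
$$0.576<\sigma^*(2/17)<0.578 .$$

The rate $1/25$ lies outside the exact range. Theorem 1 and Table 1 give $\sigma^*(1/25)>0.596$. At $\sigma=0.625$ we have $C\le0.4656$. Taking $\bar\eta=0.5489$ and $\varepsilon=0.64$ makes both entries of the maximum in Theorem 2 at most $0.519$. Thus $U\le0.038<1/25$, and
$$0.596<\sigma^*(1/25)\le0.625 .$$

### 4.2 Effect of Analog Information and Degeneracy

Theorem 3 shows that degeneracy gives no threshold gain over hashing at the LP118 rate. Analog information, on the other hand, is necessary to reach the threshold reported in [1].

To see this, suppose the analog values are discarded after inner correction. At $\sigma=0.547$, the outer code sees a binary symmetric channel with crossover probability
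$$\tfrac12>p\ge2Q\!\left(\tfrac{\sqrt\pi}{2\sigma}\right)-2Q\!\left(\tfrac{3\sqrt\pi}{2\sigma}\right)>0.105,$$
where $Q$ is the standard Gaussian tail function. For crossover probability $0.105$, we have $C<0.5154$, $Z<0.6132$ and $\eta=0.6241$. Theorem 2 with $\varepsilon=0.3$ and $\bar\eta=\eta$ gives $U<0.097<2/17$. So no stabilizer code reaches this operating point without analog information.

At low rates degeneracy does help, through the repetition mechanism of [11].

**Theorem 4.** *For $0<R\le0.017$, we have $\sigma^*(R)>\sigma_h(R)$. A strictly higher threshold is attained by QLDPC codes with linear-time decoding.*

*Proof.* Put $\sigma=\sigma_h(R)$. Table 1 gives $\sigma\ge0.602$, and then $Z>\eta$ by monotonicity.

Let $S$ be the $[\![m,m-1]\!]$ code with the single stabilizer $X^{\otimes m}$. Its syndrome is the parity of the $m$ phase errors. Given $\mathbf s$, this parity has bias $\prod_ib_i$. Since $h((1-y)/2)\ge1-y^2$, its conditional entropy is at least $1-\eta^m$. Therefore
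$$H_W(N)\le2m(1-C)-1+\eta^m,$$
and
$$I(S)=m-1-H_W(N)+H_W(S)\ge mR_2(\sigma)+H_W(S)-\eta^m .$$

Here $H_W(S)$ is the conditional entropy of a classical repetition code of length $m$. It is at least twice that code's optimal error probability $P_m$. By Chernoff's theorem,
$$P_m^{1/m}\to\min_{0\le\theta\le1}\int W(y|0)^\theta\,W(y|1)^{1-\theta}\,dy=Z,$$
where convexity and symmetry place the minimum at $\theta=1/2$.

Since $Z>\eta$, we get $I(S)/m>R$ for large $m$. By continuity this persists at a slightly larger $\sigma$, where Theorem 1 applies. ∎

### 4.3 Discussion on Capacity

Ref. [6] bounds the magnitude of $R_d(\sigma)-\log_2(1/e\sigma^2)$ for large $d$. We now determine its sign.

**Theorem 5.**

*(a) If $\sigma>8^{-1/4}$, then $R_d(\sigma)>\log_2(1/e\sigma^2)$ for all sufficiently large primes $d$. If $\sigma\le8^{-1/4}$, the reverse strict inequality holds for all sufficiently large primes.*

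*(b) For each $0<R<\log_2(\sqrt8/e)$, there is a QLDPC-GKP family of rate at least $R$ and linear distance whose threshold strictly exceeds the Holevo-Werner value $(e\,2^R)^{-1/2}$.*

*(c) $R_3(1/\sqrt e)>3\times10^{-5}$. Hence QLDPC codes on square GKP qutrits have positive rate at some $\sigma>1/\sqrt e$.*

*Proof.* Write $\mathsf h$ for differential entropy in nats, and define
$$\Gamma=\mathsf h(x)-\mathsf h(x\bmod da),\qquad\Delta=\ln a-\mathsf h(x\bmod a).$$
The term $\Gamma$ is the uncertainty about stabilizer shifts, which need no correction. The term $\Delta$ measures how far the analog syndrome is from uniform.

We have $H(u\mid s)\ln2=\mathsf h(x\bmod da)-\mathsf h(x\bmod a)$ and $\mathsf h(x)=\frac12\ln(2\pi e\sigma^2)$. Together these give
$$R_d(\sigma)\ln2=\ln\frac1{e\sigma^2}+2(\Gamma-\Delta).\tag{5}$$

By Lemma 6 in Appendix A, at fixed $\sigma$ and large $d$,
$$\Gamma=(2+o(1))\frac{\sigma}{\sqrt d}\,e^{-\pi d/(4\sigma^2)},\qquad 0.998\le\Delta\,e^{2\pi d\sigma^2}\le1.013 .$$
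So $\Gamma/\Delta$ tends to infinity if $\sigma^4>1/8$, and to zero otherwise. This proves (a).

In (b), the value $\sigma=(e\,2^R)^{-1/2}$ exceeds $8^{-1/4}$. Thus $R_d(\sigma)>R$ for some prime $d$. Continuity and Theorem 1 finish the argument.

For (c), Lemma 6 with $d=3$ and $\sigma^2=1/e$ gives $\Gamma>9.971\times10^{-4}$ and $\Delta<9.865\times10^{-4}$. Substitute these into (5), and again use continuity and Theorem 1. ∎

Part (b) includes the LP04 rate $1/25$, where the Holevo-Werner value is about $0.598$. The gains guaranteed by Theorem 5 are very small, which is consistent with their absence from numerical threshold estimates. They show that $1/\sqrt e$ is not the limit of GKP codes.

## 5 Conclusion and Future Directions

We have found the exact optimal threshold of square GKP qubits with outer stabilizer codes at all rates of at least $0.115$, and shown that QLDPC codes approach it. This settles the threshold and degeneracy questions of [1] at the LP118 rate. At low rates, degeneracy surpasses the analog hashing threshold, and GKP qudits surpass the Holevo-Werner threshold.

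Several questions remain open. Our converse concerns stabilizer codes on square GKP qubits, so it does not determine the quantum capacity of the displacement channel. The optimal threshold at rate $1/25$ is only bracketed. For $R_2\ge0$, hashing is optimal when $Z\le C$ and is not optimal when $Z>\eta$, and we do not know where between these conditions the change occurs.

Our codes also have large constant check weights and use table decoding on their inner blocks. It would be useful to know how closely min-sum decoding with small checks can approach the optimum, especially with finitely squeezed ancillas.

## Appendix A: Closed-form Estimates

Angle brackets denote the average over $\theta\in[0,2\pi]$. We repeatedly use the fact that a product of cosine series with nonnegative coefficients has a nonnegative average.

**Lemma 6.** *Let $\mu=\pi d/\sigma^2\ge4$, $q=e^{-\pi d\sigma^2}\le0.13$ and $\kappa=4+\pi^2/2$. Then*
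$$2e^{-\mu/4}\sqrt{\frac\pi{\mu+\kappa}}-e^{-\mu}\le\Gamma\le2e^{-\mu/4}\sqrt{\frac\pi\mu}\left(1-\frac\kappa{2\mu+3\kappa}\right)+e^{-\mu},$$
$$0.998\,q^2\le\Delta\le1.013\,q^2 .$$

*Proof.* Let $\varphi$ be the density of $x$, and put $r_j=\varphi(x+jda)/\varphi(x)$. Then
$$\Gamma=\mathbb E\ln\Bigl(1+\sum_{j\ne0}r_j\Bigr).$$
The variable $-\ln r_1$ is Gaussian with mean $\mu$ and variance $2\mu$. Put $J(\mu)=\mathbb E\ln(1+r_1)$.

Mellin inversion gives
$$\ln(1+r)=\frac12\int_{\mathbb R}\frac{r^{1/2+i\xi}}{(1/2+i\xi)\cosh\pi\xi}\,d\xi .$$
Since $\mathbb E\,r_1^{1/2+i\xi}=e^{-\mu(1/4+\xi^2)}$,
$$J(\mu)=e^{-\mu/4}\int_{\mathbb R}\frac{e^{-\mu\xi^2}}{(1+4\xi^2)\cosh\pi\xi}\,d\xi .$$

The denominator lies between $1+\kappa\xi^2$ and $e^{\kappa\xi^2}$. The second bound gives $J\ge e^{-\mu/4}\sqrt{\pi/(\mu+\kappa)}$. For the first, take $y=\kappa\xi^2$ with $\xi$ centered Gaussian of variance $1/(2\mu)$. Cauchy-Schwarz gives
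$$\mathbb E\frac y{1+y}\ge\frac{(\mathbb Ey)^2}{\mathbb Ey+\mathbb Ey^2}=\frac\kappa{2\mu+3\kappa}.$$
The bounds on $\Gamma$ therefore follow once we show $|\Gamma-2J|\le e^{-\mu}$.

Subadditivity of $\ln(1+\cdot)$ gives $\Gamma\le2\sum_{j\ge1}J(j^2\mu)$. Using $J(\nu)\le e^{-\nu/4}\sqrt{\pi/\nu}$ and $\mu\ge4$, this is at most $2J+e^{-\mu}$. For the other direction, keep only $r_1$ when $x<0$ and only $r_{-1}$ when $x>0$. This gives
$$\Gamma\ge2J-2\,\mathbb E[r_1;\,x>0]=2J-2\Pr[x>da]\ge2J-e^{-\mu}.$$

By Poisson summation, the density of $s$ relative to the uniform density is $1+v$, where $v=2\sum_{j\ge1}q^{j^2}\cos j\theta$. We have $|v|\le\beta=2q/(1-q^3)\le0.261$, and
$$\Delta=\langle(1+v)\ln(1+v)\rangle=\sum_{j\ge2}\frac{(-1)^j\langle v^j\rangle}{j(j-1)} .$$
Dropping the odd terms gives
$$\Delta\le\frac{2q^2}{1-q^6}\left(\frac12+\frac{\beta^2}{12(1-\beta^2)}\right)\le1.013\,q^2.$$

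Taylor's theorem gives $\Delta\ge\langle v^2\rangle/2-\langle v^3\rangle/6$. Since $|v-2q\cos\theta|\le2.001q^4$, we have $\langle v^3\rangle\le3\beta^2\cdot2.001q^4\le25q^6$. Hence $\Delta\ge q^2-25q^6/6\ge0.998q^2$. ∎

**Lemma 7.** *For $d=2$, put $\rho=e^{-\pi\sigma^2}$ and $Z_0=\sqrt{2/\sigma}\,e^{-\pi/(8\sigma^2)}$. If $\rho\le0.36$, then*
$$Z\le(1+e^{-2\pi/\sigma^2})\,Z_0\left(1-\tfrac14\rho^2-\tfrac{15}{64}\rho^4+\tfrac38\rho^6+2\rho^8\right).$$
*If $\rho\le0.33$, then*
$$Z\ge Z_0(1-0.32\rho^2),\qquad\eta\le2\rho-2\rho^3+6\rho^5 .$$

*Proof.* Let $\varphi_t$ be the centered Gaussian density of variance $t$, and let $f(y)=\sum_j\varphi_{\sigma^2}(y+2j\sqrt\pi)$. Multiplying Gaussians and collecting terms gives
$$f(y)f(y+\sqrt\pi)=\sum_{l\equiv1\ (\mathrm{mod}\ 4)}\varphi_{2\sigma^2}(l\sqrt\pi)\ \sum_j\varphi_{\sigma^2/2}\bigl(y+(j+\tfrac12)\sqrt\pi\bigr).$$
Take the square root, integrate over $[0,2\sqrt\pi]$, and apply Poisson summation to the second factor. The result is
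$$Z=cZ_0\bigl\langle\sqrt{1+v}\bigr\rangle,\qquad v=2\sum_{j\ge1}\rho^{j^2}\cos j\theta,\qquad1\le c\le1+e^{-2\pi/\sigma^2}.$$

*Upper bound on $Z$.* Let $w=2\rho\cos\theta+2\rho^4\cos2\theta$. Then $1+w\ge0.246$ and $|v-w|\le2.002\rho^9$. Concavity and Taylor's theorem give
$$\sqrt{1+v}\le1+\frac w2-\frac{w^2}8+\frac{w^3}{16}-\frac{5w^4}{128}+\frac{7w^5}{256}+2.02\rho^9 .$$
Now substitute
$$\langle w\rangle=0,\quad\langle w^2\rangle\ge2\rho^2,\quad\langle w^3\rangle=6\rho^6,\quad\langle w^4\rangle\ge6\rho^4,\quad\langle w^5\rangle=40\rho^8+60\rho^{14}.$$

*Lower bound on $Z$.* Here $|v|\le0.685$ and $\langle v^2\rangle\le2.003\rho^2$. The odd terms of the binomial series have nonnegative averages. The even coefficients from degree four onward have magnitude at most $5/128$. Therefore
$$\bigl\langle\sqrt{1+v}\bigr\rangle\ge1-\langle v^2\rangle\left(\frac18+\frac5{128}\cdot\frac{0.685^2}{1-0.685^2}\right)\ge1-0.32\rho^2 .$$

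*Bound on $\eta$.* Write $2\sqrt\pi f=1+A+B$, where $A$ and $B$ contain the odd and even terms of $2\sum_{j\ge1}\rho^{j^2/2}\cos j\theta$. The bias is $\pm A/(1+B)$, and $|B|\le0.22$. Hence
$$\eta=\left\langle\frac{A^2}{1+B}\right\rangle\le\langle A^2\rangle-\langle A^2B\rangle+\frac{\langle A^2B^2\rangle}{0.78}.$$
We have $\langle A^2\rangle\le2\rho+0.03\rho^5$ and $\langle A^2B\rangle\ge2\rho^3$. Also $|AB-4\rho^{5/2}\cos\theta\cos2\theta|\le0.056\rho^{5/2}$, so $\langle A^2B^2\rangle\le(2.056)^2\rho^5$. These three bounds give the claim. ∎

The $Z$ and $\eta$ entries of Table 1 are evaluations of Lemma 7, rounded outward. The $R_2$ entries follow from (5) and these evaluations of Lemma 6:

| $\sigma$ | $\ln(1/e\sigma^2)$, to five decimals | $10^3\,\Gamma$ | $10^3\,\Delta$ |
|---|---|---|---|
| $0.576$ | $0.10330$ | $\ge5.899$ | $\le15.666$ |
| $0.578$ | $0.09636$ | in $[6.110,\,6.393]$ | in $[14.992,\,15.218]$ |
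| $0.596$ | $0.03503$ | $\ge8.250$ | $\le11.669$ |
| $0.602$ | $0.01500$ | $\ge9.066$ | $\le10.661$ |
| $0.625$ | $-0.05999$ | $\le13.449$ | $\ge7.366$ |
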